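\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\IC}{\mathbb C}
\newcommand{\id}{\mathrm{id}}

\title{An Elementary Proof of Proper Outerness\\ for Endomorphisms of Simple \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez Palomares and Mukohara proved that outer endomorphisms of finite index on separable simple \Cs-algebras are properly outer, extending theorems of Kishimoto and Izumi. We give a short proof which uses none of these theorems. It takes place in a single irreducible representation and needs only textbook facts about pure states. Separability plays no role, and finiteness of the index can be weakened to nondegeneracy. The same argument shows that a nondegenerate \Cs-correspondence over a simple \Cs-algebra is properly outer exactly when it does not contain the trivial correspondence. As an application, outer actions of unitary tensor categories on arbitrary unital simple \Cs-algebras are free.
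\end{abstract}

\section{Introduction}

Proper outerness goes back to Connes' work on automorphisms of factors \cite{Con}, and it entered \Cs-algebra theory through the simplicity problem for crossed products \cite{Ell,Kis}. Kishimoto showed that on a simple \Cs-algebra it follows from outerness alone \cite[Lemma 1.1]{Kis}. The usual route to this theorem passes through the spectral theory of automorphisms and a result of Olesen \cite{Ole}; see \cite[Section 2]{KM} for a recent account, which includes Hilbert bimodules.

The question for endomorphisms arose in the work of Bratteli, Elliott and Kishimoto on compact group actions \cite{BEK}. For endomorphisms of finite index, Izumi settled the finite-depth case \cite[Theorem 7.5]{Izu02} and later the case of separable purely infinite simple algebras \cite[Corollary 3.4]{Izu24}. Hern\'andez Palomares and Mukohara then treated all separable simple \Cs-algebras \cite[Theorem A]{HM}. Their proof tensors with $\mathcal O_\infty$ in order to apply Izumi's second theorem, which in turn rests on ultrapowers and on \cite[Theorem 3.1]{BEK}. It then uses sector theory to build a generalized crossed product with a faithful conditional expectation, and it ends by contradicting an inequality of Kishimoto in a quotient algebra.

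The purpose of this note is to replace this chain of results by a direct argument. We obtain the following statement.

\begin{thmalpha}[Theorem \ref{thm:end}]\label{thmA}
Let $A$ be a simple \Cs-algebra and $\rho\colon A\to A$ a nondegenerate endomorphism. Then $\rho$ is properly outer if and only if it is outer. In particular, every outer endomorphism of finite index is properly outer.
\end{thmalpha}

\noindent
This contains the theorem of \cite{HM}, as well as Kishimoto's theorem. To our knowledge it is new for endomorphisms of infinite index. The proof applies without change to \Cs-correspondences.

\begin{coralpha}[Corollary \ref{cor:bimod}]
A nondegenerate \Cs-correspondence $X$ over a simple \Cs-algebra $A$ is properly outer if and only if there is no nonzero adjointable bimodule map $A\to X$.
\end{coralpha}

\noindent
For $A$ separable and $X$ of finite index, this is proved in \cite[Section 4.1]{HM}. We can therefore also remove separability from \cite[Corollary B]{HM}.

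\begin{coralpha}[Corollary \ref{cor:free}]
Outer actions of unitary tensor categories on unital simple \Cs-algebras are free.
\end{coralpha}

Let us describe the proof. Represent $A$ irreducibly, and choose $c$ which almost minimizes $\|\rho(c)ac\|$ among the positive norm-one elements of a given hereditary subalgebra. Then no further compression can reduce the norm of $b=\rho(c)ac$ by much. Pythagoras' theorem now shows that, where $c$ acts as the identity, $b$ is close to an operator intertwining the representation with its composition with $\rho$. Repeating this on smaller hereditary subalgebras gives a Cauchy sequence of intertwiners. Simplicity of $A$ forces the limit to be a multiplier, so the limit vanishes if $\rho$ is outer.

Several ingredients are borrowed. The idea of producing intertwiners by testing $\|\rho(c)ac\|$ against pure states is Kishimoto's \cite{Kis}, and it was carried over to endomorphisms in \cite{BEK}. Lemma \ref{lem:excision} is the excision theorem of Akemann, Anderson and Pedersen \cite{AAP}. The subalgebras $H_c$ below are a standard device, and they are combined with averaging in the proof of \cite[Corollary B]{HM}. Lemma \ref{lem:uniform} is a quantitative form of the familiar fact that an operator is scalar if every vector is an eigenvector; compare \cite[Lemma 3.2]{Izu24}. What we add is the use of an almost minimizing $c$ to get an approximation in operator norm, and the passage to the limit.

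\section{Preliminaries}\label{sec:pre}

The following conventions are in force.
\begin{itemize}
\item $A$ is a nonzero simple \Cs-algebra, not assumed separable or $\sigma$-unital.
\item We fix an irreducible representation of $A$. It is faithful, so we write $A\subset B(\cH)$ and identify $M(A)$ with $\{T\in B(\cH)\mid TA\subset A,\ AT\subset A\}$.
\item A \emph{hereditary subalgebra} is a nonzero hereditary \Cs-subalgebra $H\subset A$. We write $S(H)$ for the set of its positive elements of norm one, and $AH$ for $\{xh\mid x\in A,\ h\in H\}$. Note that $S(H)\subset AH$.
\end{itemize}

\subsection{Properly outer endomorphisms}

\begin{defn}
Let $\rho\colon A\to A$ be a $*$-endomorphism.
\begin{enumerate}
\item $\rho$ is \textbf{outer} if $(\rho,\id):=\{T\in M(A)\mid \rho(x)T=Tx\text{ for all }x\in A\}$ is zero.
\item $\rho$ is \textbf{properly outer} if $\inf_{h\in S(H)}\|ha\rho(h)\|=0$ for every $a\in A$ and every hereditary subalgebra $H$.
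\item $\rho$ is \textbf{nondegenerate} if $A\rho(A)$ spans a dense subspace of $A$.
\item $\rho$ has \textbf{finite index} if there are a conditional expectation $E\colon A\to\rho(A)$ and $\lambda>0$ such that $x\le\lambda E(x)$ for all $x\in A_+$.
\end{enumerate}
\end{defn}

\noindent
Condition (4) is the Pimsner--Popa inequality, which is part of the definition of finite index used in \cite{Izu02,HM}. It implies (3). Indeed, if $(e_\mu)$ is an approximate unit of $\rho(A)$ and $x\in A$, then
\[
\|x(1-e_\mu)\|^2\le\lambda\|(1-e_\mu)E(x^*x)(1-e_\mu)\|\longrightarrow0 .
\]
This is our only use of the index.

\subsection{Hereditary subalgebras and pure states}

For $c\in S(H)$ put
\[
H_c:=\{h\in H\mid hc=ch=h\}.
\]
If $H_c\neq0$, it is a hereditary subalgebra. \emph{The elements $c$ with $H_c\ne0$ are dense in $S(H)$.} To see this, take $d\in S(H)$ and $0<\delta<1$. Then $c=\min\{d/(1-\delta),1\}$ satisfies $\|c-d\|\le\delta$, and $0\neq(d-1+\delta)_+\in H_c$.

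We quote two textbook facts.
\begin{itemize}
\item[(F1)] A hereditary subalgebra $H$ acts irreducibly on $\overline{H\cH}$. Hence, by Kadison transitivity, each $\eta\in\overline{H\cH}$ is fixed by a self-adjoint $k\in H$ \cite[Theorems 5.5.2 and 5.2.2]{Mur}.
\item[(F2)] If $\omega$ is a pure state and $N=\{x\in A\mid\omega(x^*x)=0\}$, then $\ker\omega=N+N^*$. Like every closed left ideal, $N$ contains an increasing net of positive contractions $u_\lambda$ with $xu_\lambda\to x$ for $x\in N$ \cite[Theorems 5.3.4 and 3.1.2]{Mur}.
\end{itemize}
The next two lemmas are standard as well. We include their short proofs.

\begin{lem}[cf.\ Proposition 2.2 of \cite{AAP}]\label{lem:excision}
Let $H$ be a hereditary subalgebra, $\eta\in\overline{H\cH}$ a unit vector, and $\omega(x)=\langle x\eta,\eta\rangle$. There is a decreasing net $(c_\lambda)$ in $S(H)$ with $c_\lambda\eta=\eta$ and
\[
\|c_\lambda xc_\lambda-\omega(x)c_\lambda^2\|\longrightarrow0\qquad(x\in A).
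\]
\end{lem}
\begin{proof}
Take $k$ as in (F1) and $(u_\lambda)$ as in (F2). Put $h=\min\{k^2,1\}$ and $c_\lambda=h(1-u_\lambda)h$. This is a decreasing net of positive contractions in $H$ which fix $\eta$. For $x\in A$, the element $y=hxh-\omega(x)h^2$ lies in $\ker\omega=N+N^*$. Therefore
$c_\lambda xc_\lambda-\omega(x)c_\lambda^2=h(1-u_\lambda)y(1-u_\lambda)h\to0$.
\end{proof}

\begin{lem}\label{lem:full}
Let $H$ be a hereditary subalgebra, $x\in A$ and $\epsilon>0$. There are $t_1,\dots,t_p\in AH$ such that $e=\sum_it_it_i^*$ satisfies $e\le1$ and $\|x-ex\|<\epsilon$.
\end{lem}
\begin{proof}
By simplicity $AHA$ spans a dense subspace of $A$, so we may assume $x=\sum_is_iy_i$ with $s_i\in AH$ and $y_i\in A$. Put $s=\sum_is_is_i^*$ and $t_i=(s+r)^{-1/2}s_i$, where $r>0$. Then $e=s(s+r)^{-1}\le1$ and $\|(1-e)s_i\|^2\le\|(1-e)s(1-e)\|\le r$. Now take $r$ small.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

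\begin{thm}[Theorem \ref{thmA}]\label{thm:end}
A nondegenerate endomorphism $\rho$ of $A$ is properly outer if and only if it is outer. In particular, $\rho$ is properly outer if it has finite index and is either outer, or irreducible and not surjective.
\end{thm}

\noindent
Here irreducible means $M(A)\cap\rho(A)'=\IC$. Both forms of the finite-index statement appear in \cite{HM}. We use notation which also covers Section \ref{sec:app}. For Theorem \ref{thm:end}, read $\cK=\cH$ and $X=A$ throughout.

\begin{nota}\label{nota}
Let $\rho\colon A\to B(\cK)$ be a $*$-representation, and let $X\subset B(\cH,\cK)$ be a norm-closed subspace with
\[
\rho(A)X\subset X,\qquad XA\subset X,\qquad X^*X\subset A.
\]
The norm-closed space of intertwiners is denoted by
\[
\cL:=\{V\in B(\cH,\cK)\mid\rho(x)V=Vx\text{ for all }x\in A\}.
\]
\end{nota}

\noindent
For $V,W\in\cL$, the operator $W^*V$ commutes with $A$, so it is a scalar. Hence, for $V\in\cL$ and $\eta,\zeta\in\cH$,
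\begin{equation}\label{eq:schur}
\|V\eta\|=\|V\|\,\|\eta\|,\qquad\text{and}\qquad\cL\eta\perp\cL\zeta\ \text{ whenever }\ \eta\perp\zeta .
\end{equation}

The first lemma shows that if compressions barely reduce the norm of $b$, then $b$ is close to an intertwiner at each vector.

\begin{lem}\label{lem:pointwise}
Let $b\in X$, let $H$ be a hereditary subalgebra, and suppose that $\|\rho(h)bh\|\ge m\ge0$ for all $h\in S(H)$. Then for every unit vector $\eta\in\overline{H\cH}$ there is $V\in\cL$ with
\[
\|b\eta-V\eta\|^2\le\|b\|^2-m^2 .
\]
\end{lem}
\begin{proof}
Take $\omega$ and $(c_\lambda)$ from Lemma \ref{lem:excision}. The decreasing net $\rho(c_\lambda)$ converges strongly to an operator $0\le Q\le1$. Put $\zeta=Qb\eta$.

For $\mu\ge\lambda$ we have $c_\mu^2\le c_\mu\le c_\lambda$, and so
\[
m^2\le\|c_\mu b^*\rho(c_\mu^2)bc_\mu\|\le\|c_\mu b^*\rho(c_\lambda)bc_\mu\|.
\]
Since $b^*\rho(c_\lambda)b\in A$, the right-hand side tends to $\omega(b^*\rho(c_\lambda)b)=\langle\rho(c_\lambda)b\eta,b\eta\rangle$ as $\mu$ increases. Taking the limit in $\lambda$ gives $m^2\le\langle Qb\eta,b\eta\rangle$. As $(1-Q)^2\le1-Q$, we obtain
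\[
\|b\eta-\zeta\|^2\le\langle(1-Q)b\eta,b\eta\rangle\le\|b\|^2-m^2 .
\]

It remains to show that $\zeta\in\cL\eta$. Applying $\rho$ to Lemma \ref{lem:excision} and taking strong limits, we get $Q\rho(x)Q=\omega(x)Q^2$. Thus $\langle\rho(x)\zeta,\zeta\rangle=\omega(x)\|\zeta\|^2$ for all $x\in A$. In particular $\|\rho(x)\zeta\|=\|\zeta\|\,\|x\eta\|$, so $x\eta\mapsto\rho(x)\zeta$ defines an operator $V\in\cL$. For any $c=c_\lambda$ we have $\|\rho(c)\zeta-\zeta\|^2=(\omega(c^2)-2\omega(c)+1)\|\zeta\|^2=0$. Hence $V\eta=Vc\eta=\rho(c)\zeta=\zeta$.
\end{proof}

By linearity, one intertwiner serves for all vectors.

\begin{lem}\label{lem:uniform}
Let $b\in B(\cH,\cK)$, let $P\neq0$ be a projection on $\cH$, and let $\epsilon>0$. Suppose that for each $\eta\in P\cH$ there is $V_\eta\in\cL$ with $\|b\eta-V_\eta\eta\|\le\epsilon\|\eta\|$. Then $\|(b-V)P\|\le7\epsilon$ for some $V\in\cL$.
\end{lem}
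\begin{proof}
Fix a unit vector $\zeta\in P\cH$. The hypothesis is preserved when an element of $\cL$ is subtracted from $b$, so we may assume $\|b\zeta\|\le\epsilon$. Let $\eta\in P\cH$ be a unit vector orthogonal to $\zeta$, and put $U=V_\eta$ and $W=V_{\eta+\zeta}$. The vector
\[
(W-U)\eta+W\zeta=(W-b)(\eta+\zeta)+(b-U)\eta+b\zeta
\]
has norm at most $(\sqrt2+2)\epsilon$. By \eqref{eq:schur}, the square of its norm equals $\|W-U\|^2+\|W\|^2$. Therefore
\[
\|U\|\le\|W-U\|+\|W\|\le\sqrt2(\sqrt2+2)\epsilon<5\epsilon,
\]
and $\|b\eta\|\le6\epsilon$. Together with $\|b\zeta\|\le\epsilon$, this gives $\|bP\|\le7\epsilon$.
\end{proof}

We now apply these two lemmas to an almost minimizing compression.

\begin{lem}\label{lem:local}
Let $a\in X$, let $H$ be a hereditary subalgebra, and let $\epsilon>0$. There are a hereditary subalgebra $D\subset H$ and $V\in\cL$ such that
\begin{equation}\label{eq:local}
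\Big\|\sum_i\rho(t_i)(a-V)t_i^*\Big\|\le\epsilon\,\Big\|\sum_it_it_i^*\Big\|
\qquad\text{for all }t_1,\dots,t_p\in AD.
\end{equation}
\end{lem}
\begin{proof}
Put $m=\inf_{h\in S(H)}\|\rho(h)ah\|$. Choose $c\in S(H)$ such that $D:=H_c$ is nonzero and $b:=\rho(c)ac$ satisfies $\|b\|^2<m^2+(\epsilon/7)^2$. For $h\in S(D)$ we have $\|\rho(h)bh\|=\|\rho(h)ah\|\ge m$. Let $P$ be the projection onto $\overline{D\cH}$. Lemmas \ref{lem:pointwise} and \ref{lem:uniform} give $V\in\cL$ with $\|(b-V)P\|\le\epsilon$.

For $t_i\in AD$ we have $t_ic=t_i$ and $Pt_i^*=t_i^*$. So the sum on the left of \eqref{eq:local} equals $\sum_i\rho(t_i)(b-V)Pt_i^*$. This is the product of the row $(\rho(t_i))_i$, the diagonal matrix with entries $(b-V)P$, and the column $(t_i^*)_i$. The row and the column each have norm at most $\|\sum_it_it_i^*\|^{1/2}$.
\end{proof}

Finally, we let $\epsilon$ tend to zero.

\begin{lem}\label{lem:limit}
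For every $a\in X$ and every hereditary subalgebra $H$, there is $V\in\cL$ with
\[
VA\subset X\qquad\text{and}\qquad\inf_{h\in S(H)}\|\rho(h)ah\|\le\|V\|.
\]
\end{lem}
\begin{proof}
Using Lemma \ref{lem:local} repeatedly, choose hereditary subalgebras $H\supset D_1\supset D_2\supset\cdots$ and $V_n\in\cL$ such that $(D_n,V_n)$ satisfies \eqref{eq:local} with $\epsilon=1/n$. In particular,
\begin{equation}\label{eq:single}
\|\rho(h)(a-V_n)h\|\le1/n\qquad(h\in S(D_n)).
\end{equation}
For $k\ge n$, pick any $h\in S(D_k)$. By \eqref{eq:schur} and \eqref{eq:single},
\[
\|V_n-V_k\|=\|(V_n-V_k)h^2\|=\|\rho(h)(V_n-V_k)h\|\le1/n+1/k.
\]
Hence $(V_n)$ converges in norm to some $V\in\cL$. By \eqref{eq:single}, the infimum in the statement is at most $\|V_n\|+1/n$ for every $n$, so it is at most $\|V\|$.

Now fix $x\in A$. For each $n$, Lemma \ref{lem:full} gives $t_i\in AD_n$ such that $e=\sum_it_it_i^*\le1$ and $\|x-ex\|<1/n$. Put $\xi_n=\sum_i\rho(t_i)at_i^*\in X$. Since $\sum_i\rho(t_i)V_nt_i^*=V_ne$, inequality \eqref{eq:local} says that $\|\xi_n-V_ne\|\le1/n$. Thus
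\[
\|\xi_nx-V_nx\|\le(\|x\|+\|V_n\|)/n\longrightarrow0,
\]
and $Vx=\lim_n\xi_nx\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Take $\cK=\cH$ and $X=A$. Suppose that $\rho$ is outer, and let $a\in A$ and a hereditary subalgebra $H$ be given. Lemma \ref{lem:limit}, applied to $a^*$, gives $V\in\cL$ with $VA\subset A$ and $\inf_{h\in S(H)}\|ha\rho(h)\|\le\|V\|$. For $x,y\in A$ we have $y\rho(x)V=yVx\in A$, so $AV\subset A$ by nondegeneracy. Hence $V\in M(A)\cap\cL=(\rho,\id)=0$, and $\rho$ is properly outer.

Conversely, let $0\ne T\in(\rho,\id)$, and choose $c\in S(A)$ with $A_c\ne0$. By \eqref{eq:schur}, we have $\|h(Tc)^*\rho(h)\|=\|Th^2\|=\|T\|$ for all $h\in S(A_c)$. So $\rho$ is not properly outer.

For the last assertion, recall from Section \ref{sec:pre} that finite index implies nondegeneracy. If $\rho$ is irreducible and $0\neq T\in(\rho,\id)$, then both $T^*T$ and $TT^*\in M(A)\cap\rho(A)'$ are scalars. So $T$ is a multiple of a unitary $u\in M(A)$, and $\rho=\operatorname{Ad}u$ is surjective. An irreducible endomorphism which is not surjective is therefore outer.
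\end{proof}

\section{Applications}\label{sec:app}

\subsection{Proper outerness of \Cs-correspondences}

Let $X$ be a \Cs-correspondence over $A$, that is, a right Hilbert $A$-module with a left action of $A$ by adjointable operators \cite{Lan}. It is nondegenerate if $A\rhd X$ spans a dense subspace. As in \cite{HM}, we call $X$ \textbf{properly outer} if $\inf_{h\in S(H)}\|h\rhd\xi\lhd h\|=0$ for all $\xi\in X$ and all hereditary subalgebras $H$. This property is called aperiodicity in \cite{KM}.

\begin{cor}\label{cor:bimod}
A nondegenerate \Cs-correspondence $X$ over $A$ is properly outer if and only if there is no nonzero adjointable bimodule map $A\to X$.
\end{cor}
\begin{proof}
Let $\cK=X\otimes_A\cH$, and let $\rho$ be the representation on $\cK$ given by the left action. Identify $\xi\in X$ with the operator $\eta\mapsto\xi\otimes\eta$. Then $\xi^*\xi'=\langle\xi|\xi'\rangle_A$ and $x\rhd\xi\lhd y=\rho(x)\xi y$. So the identification is isometric, and we are in the setting of Notation \ref{nota}.

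If $X$ is not properly outer, Lemma \ref{lem:limit} gives $0\ne V\in\cL$ with $VA\subset X$. Then $x\mapsto Vx$ is a nonzero bimodule map $A\to X$. Since $V^*\rho(x)\xi=(Vx^*)^*\xi\in A$ for $x\in A$ and $\xi\in X$, nondegeneracy gives $V^*X\subset A$. Thus $\xi\mapsto V^*\xi$ is an adjoint of this map.

Conversely, let $T\colon A\to X$ be a nonzero adjointable bimodule map. Then $T^*T\in M(A)\cap A'=\IC$. For $c\in S(A)$ with $A_c\neq0$ and all $h\in S(A_c)$, we get $\|h\rhd T(c)\lhd h\|=\|T(h^2)\|=\|T\|$.
\end{proof}

\subsection{Freeness of actions of unitary tensor categories}

Let $A$ be unital. An \textbf{outer action} of a unitary tensor category $\cC$ on $A$ is a fully faithful unitary tensor functor $F$ from $\cC$ to the dualizable nondegenerate correspondences over $A$. It is \textbf{free} \cite[Definition 4.1]{HN} if, whenever $\cC(1_\cC\to\alpha)=0$, $\xi\in F(\alpha)$ and $\epsilon>0$, there are $s_1,\dots,s_p\in A$ with $\sum_is_is_i^*=1$ and $\|\sum_is_i\rhd\xi\lhd s_i^*\|<\epsilon$. The following deduction is that of \cite[Corollary B]{HM}.

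\begin{cor}\label{cor:free}
Every outer action of a unitary tensor category on a unital simple \Cs-algebra is free.
\end{cor}
\begin{proof}
Let $\alpha$, $\xi$ and $\epsilon$ be as above. Since $F$ is full, Corollary \ref{cor:bimod} shows that $F(\alpha)$ is properly outer. Choose $c\in S(A)$ with $A_c\ne0$ and $\|c\rhd\xi\lhd c\|<\epsilon$. Lemma \ref{lem:full}, with $x=1$, gives $t_i\in AA_c$ for which $e=\sum_it_it_i^*$ is invertible. Put $s_i=e^{-1/2}t_i$. Then $\sum_is_is_i^*=1$ and $s_ic=s_i$. The row and column estimate in the proof of Lemma \ref{lem:local} now gives $\|\sum_is_i\rhd\xi\lhd s_i^*\|\le\|c\rhd\xi\lhd c\|<\epsilon$.
\end{proof}

\end{document}
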